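\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Bounded deficiency in the Brown--Erd\H{o}s--S\'os problem at every rational exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<\alpha<r$ with $\alpha$ rational, and let $\eps>0$. We show that there is a constant $D$ such that, for every $k$, all large $n$-vertex $r$-graphs with $\eps n^\alpha$ edges have $k$ edges on at most $(r-\alpha)k+D$ vertices. For integer $\alpha$ this is the Brown--Erd\H{o}s--S\'os Conjecture up to an additive error that does not grow with $k$, in every uniformity and at every positive density.
\end{abstract}

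\section{Introduction}

An \emph{$(s,k)$-configuration} in an $r$-uniform hypergraph ($r$-graph) is a set of $k$ edges whose union has size at most $s$. Brown, Erd\H{o}s and S\'os~\cite{BES} asked how many edges are needed to force one. Their random construction gives $n$-vertex $r$-graphs with $\Omega(n^{(rk-s)/(k-1)})$ edges and no such configuration. So if $n^\alpha$ edges are available, it is natural to write $s=(r-\alpha)k+D$ and ask how small the \emph{deficiency} $D$ can be. For integer exponents the predicted answer is as follows.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os]\label{conj}
Let $r>t\ge2$, $k\ge 3$ and $\eps>0$. If $n$ is large then every $n$-vertex $r$-graph with at least $\eps n^t$ edges has an $((r-t)k+t+1,k)$-configuration.
\end{conjecture}

For $t=2$ this has been proved only for $k=3$, by Ruzsa and Szemer\'edi~\cite{RS} and by Erd\H{o}s, Frankl and R\"odl~\cite{EFR}; see~\cite{KSW} for recent lower bounds. Results for general $k$ are of two kinds. The first kind allows any density but lets the deficiency grow with $k$. S\'ark\"ozy and Selkow~\cite{SS} obtained deficiency $t+\lfloor\log_2k\rfloor$, Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS} obtained $t+O(\log k/\log\log k)$, and Janzer, Methuku, Milojevi\'c and Sudakov~\cite{JMMS} obtained logarithmic deficiency with a power saving. The second kind keeps the conjectured deficiency but restricts the density. Keevash and Long~\cite{KL}, building on work of Shapira and Tyomkyn~\cite{ST1}, proved the conjecture for linear $r$-graphs of a given linear density when $r$ is large in terms of that density. Santos and Tyomkyn~\cite{SaT} proved it for linear $3$-graphs of linear density above $4/5$. Gishboliner and Solymosi~\cite{GS} lowered this to $2/3$, and to $O(1/r)$ for $r$-graphs.

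The question also makes sense for other exponents, and for graphs. For rational $\alpha\in(1,2)$, the rooted trees of Bukh and Conlon~\cite{BC} give bounded deficiency in graphs with $Cn^\alpha$ edges, where $C$ grows with $k$. Shapira and Tyomkyn~\cite{ST2} conjectured that graphs with $\eps n^{3/2}$ edges contain $2$-degenerate subgraphs of every large size with absolutely bounded deficiency. They showed that this would give Conjecture~\ref{conj} with an absolute constant in place of $3$ when $t=2$.

Our main result gives a deficiency independent of $k$ at every positive density, for every uniformity and every rational exponent.

\begin{theorem}\label{main}
Let $r\ge2$, let $\alpha$ be rational with $1<\alpha<r$, and put $\gamma=\alpha+1-\lceil\alpha\rceil\in(0,1]$. There is $C=C(r,\alpha)$ such that the following holds for all $\eps\in(0,1]$, all $k\ge1$ and all $n\ge n_0(r,\alpha,\eps,k)$. Every $n$-vertex $r$-graph with at least $\eps n^\alpha$ edges has an $((r-\alpha)k+D,k)$-configuration, where $D=C\eps^{-1/\gamma}$.
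\end{theorem}

For example, a large graph with $\eps n^{3/2}$ edges has $k$ edges on $k/2+O(\eps^{-2})$ vertices. The exponent $\alpha$ cannot be lowered: for fixed $D$, the exponent $\alpha-(D-\alpha)/(k-1)$ of the random construction tends to $\alpha$ as $k\to\infty$. A matching shows that $\alpha>1$ is needed.

For integer exponents the method can be combined with~\cite{CGLS}. The effect is to replace $k$ by $1/\eps$ in their bound.

\begin{theorem}\label{integer}
If $\alpha$ is an integer and $\eps\le1/16$, then Theorem~\ref{main} holds with $D=C\log(1/\eps)/\log\log(1/\eps)$.
\end{theorem}

These theorems fall short of Conjecture~\ref{conj}, and of its weakening with an absolute constant, because $D$ depends on $\eps$. We prove them in Section~\ref{sec:proof}. Section~\ref{sec:remarks} contains a result with the exact conjectured deficiency, and some open problems.

\section{Proof}\label{sec:proof}

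We pay once for a set $S$ of $O(\eps^{-1/\gamma})$ vertices. We then grow a configuration by repeatedly attaching copies of a small tree whose roots lie in $S$. The tree is designed so that an attachment never increases the deficiency, and an attachment that overlaps earlier ones decreases it. The number of available attachments grows with $|S|$, which compensates for the small density.

Three ideas come from earlier work. The alternative between long growth and many small dense pieces is that of~\cite{ST1,KL}. Using the edges through a fixed set is the idea of~\cite{GS}, where the set is a single edge. Balanced rooted trees are from~\cite{BC}. Our tree has to be balanced from each of two ends, and its copies may use different roots.

The first subsection constructs the tree, the second grows the configuration, and the third finds $S$. In all three we assume that $\alpha=1+\gamma\le2$; the general case is reduced to this one in the last subsection. We write
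\[\gamma=a/b\ \text{ in lowest terms},\qquad \beta=r-\alpha=r-1-\gamma>0.\]
Note that $r\ge3$ if $\gamma=1$.

\subsection{A tree with two ends}

A \emph{tree} is an $r$-graph that can be built from a single vertex by repeatedly adding an edge with one old vertex and $r-1$ new ones. We consider a tree $T$ with a set $R$ of \emph{roots}, where every root has degree one and every edge contains at most one root. A \emph{piece} is a subgraph $U$ of $T$ in which no root is an isolated vertex. Its \emph{cost} is
\[c(U)=|V(U)\sm R|-\beta e(U).\]
Costs are multiples of $1/b$ and add over components. A connected piece with $e$ edges and $\rho$ roots has $1+(r-1)e$ vertices, so its cost is
\begin{equation}\label{cost}
1+\gamma e-\rho.
\end{equation}

\begin{lemma}\label{tree}
There is such a tree $T$ with two vertex-disjoint connected pieces $T_1,T_2$ such that, for $i=1,2$:
\begin{enumerate}
\item[(i)] exactly $b$ edges and $a$ roots of $T$ lie outside $T_i$;
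\item[(ii)] $c(T)=c(T_i)=1/b$, and every non-empty piece has cost at least $1/b$;
\item[(iii)] the only pieces of cost $1/b$ that contain $T_i$ are $T_i$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma=1$, let $T$ be a single edge with one root, and let $T_1$ and $T_2$ be two of its other vertices. Every connected piece has cost $1$, and (i)--(iii) follow.

Now suppose that $\gamma<1$. Put $h=b-a$ and $\lambda=a/h=\gamma/(1-\gamma)$. Take vertices $x_1,x_2,\dots$ and join each $x_j$ to $x_{j+1}$ by an edge whose other $r-2$ vertices are new. At each $x_j$ attach $\lfloor\lambda j\rfloor-\lfloor\lambda(j-1)\rfloor$ \emph{pendant} edges, each with $r-1$ new vertices, one of which is a root. For integers $0\le p<q$, let $T(p,q]$ consist of $x_{p+1},\dots,x_q$, the edges joining them, and all pendant edges at them. It has $\lfloor\lambda q\rfloor-\lfloor\lambda p\rfloor$ pendant edges and $q-p-1$ other edges. So~\eqref{cost} gives
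\[c(T(p,q])=(1-\gamma)\bigl(1+\{\lambda q\}-\{\lambda p\}\bigr),\]
where $\{\cdot\}$ denotes the fractional part. Here $1-\gamma=h/b$, and the fractional parts lie in $\{0,1/h,\dots,(h-1)/h\}$. Since $\gcd(a,h)=1$, there is a unique $p_0\in\{0,\dots,h-1\}$ with $\{\lambda p_0\}=(h-1)/h$. Hence $c(T(p,q])\ge1/b$, with equality exactly when $p\equiv p_0$ and $q\equiv0$ modulo $h$.

Define
\[T=T(p_0,2h],\qquad T_1=T(p_0,h],\qquad T_2=T(p_0+h,2h].\]
Then $T_1$ and $T_2$ are vertex-disjoint. Each omits $a$ pendant edges and $h$ other edges of $T$, which proves (i).

A connected piece containing no $x_j$ is a single vertex, of cost $1$. Any other connected piece arises from some $T(p,q]$ by removing pendant edges, and each removal raises the cost by $1-\gamma>0$. This proves (ii). It also shows that a piece of cost $1/b$ containing $T_i$ is connected and equals $T(p,q]$ for some $p\in\{p_0,p_0+h\}$ and $q\in\{h,2h\}$. This proves (iii).
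\end{proof}

Fix $T,T_1,T_2$ as in Lemma~\ref{tree}, and set
\[m=e(T),\qquad \rho=|R|,\qquad L=(2m\cdot r!)^b,\qquad C_0=\beta m+1.\]
These depend only on $r$ and $\alpha$. As roots have degree one, $T$ can be built from either $T_i$ by adding $b$ edges, each attached at a vertex that is not a root.

\subsection{Growing a configuration}

Let $G$ be an $r$-graph and $S\subseteq V(G)$. A \emph{homomorphism} from a tree to $G$ is a map on vertices that sends each edge onto an edge. An \emph{$S$-copy} is an injective homomorphism $\phi:T\to G$ with $\phi^{-1}(S)=R$. Its two \emph{ends} are the pairs $(i,\phi|_{T_i})$ for $i=1,2$. A family $\PP$ of $S$-copies is \emph{rich} if every end of a member of $\PP$ is an end of at least $L$ members of $\PP$.

\begin{lemma}\label{grow}
Suppose that the members of a rich family $\PP$ use at least $k$ edges of $G$ in total. Then $G$ has $k$ edges, none contained in $S$, which span at most $\beta k+C_0$ vertices outside $S$.
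\end{lemma}

\begin{proof}
For a set $F$ of edges of $G$, write $V(F)$ for their union and put
\[c_S(F)=|V(F)\sm S|-\beta|F|,\]
which is a multiple of $1/b$. For an $S$-copy $\phi$, write $\phi(T)$ for its set of edges. Let $U(\phi,F)$ be the piece of $T$ formed by the edges that $\phi$ maps into $F$, together with the non-root vertices that $\phi$ maps into $V(F)$. Counting new edges and new vertices gives
\begin{equation}\label{step}
c_S(F\cup\phi(T))=c_S(F)+1/b-c(U(\phi,F)).
\end{equation}

Starting from $F=\emptyset$, we add members of $\PP$ to $F$ one at a time. Throughout, we ensure that $c_S(F)\le1/b$. We also ensure that whenever $c_S(F)=1/b$, there is a set $X\subseteq V(F)\sm S$ with the following properties, where degrees are taken in $F$.
\begin{enumerate}
\item[(A)] Every edge of $F$ that meets $X$ lies in $X\cup S$, and every vertex of $X$ has degree at most $2m$.
\item[(B)] There are $\phi\in\PP$ and $i\in\{1,2\}$ such that $\phi(T)\subseteq F$ and $\phi$ maps the non-root vertices of $T_i$ to vertices of $X$ of degree at most $m$.
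\end{enumerate}
Suppose that $|F|<k$. We show how to add at least one edge.

First suppose that $c_S(F)\le0$. Add any $\phi\in\PP$ with $\phi(T)\not\subseteq F$. By~\eqref{step} and Lemma~\ref{tree}(ii), the new value of $c_S$ is at most $1/b$. If it equals $1/b$ then $U(\phi,F)$ is empty. In that case $X=\phi(V(T)\sm R)$ is disjoint from the old set $V(F)$, and so satisfies (A) and (B).

Now suppose that $c_S(F)=1/b$, and take $X,\phi,i$ as above. Consider the $S$-copies $\psi$ that agree with $\phi$ on $T_i$ and satisfy $\psi(T)\subseteq F$. We count them by adding the $b$ edges of $T$ outside $T_i$ in turn. By (A) and induction, each of these edges is attached at a vertex whose image lies in $X$. So there are at most $2m\,(r-1)!$ choices for each edge, and fewer than $L$ such copies in total.

As $\PP$ is rich, some $\psi\in\PP$ therefore agrees with $\phi$ on $T_i$ and has $\psi(T)\not\subseteq F$. We add it to $F$. The piece $U=U(\psi,F)$ contains $T_i$ and is not $T$. If $U\ne T_i$, then $c(U)\ge2/b$ by Lemma~\ref{tree}(ii) and (iii), so the new value of $c_S$ is at most $0$.

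If $U=T_i$, then $c_S$ is unchanged, and all non-root vertices of $T$ outside $T_i$ are mapped outside the old set $V(F)$. Add their images to $X$. They have degree at most $m$. The only old vertices of $X$ whose degrees change are images of vertices of $T_i$, and these degrees rise from at most $m$ to at most $2m$. So (A) still holds. Since $T_1$ and $T_2$ are vertex-disjoint, (B) holds with $\psi$ and $3-i$.

Each step adds at most $m$ edges, so we reach a set $F$ with $k\le|F|\le k+m$ and $c_S(F)\le1$. Any $k$ of its edges span at most $\beta(k+m)+1$ vertices outside $S$. None of them lies in $S$, as every edge of $T$ has a non-root vertex.
\end{proof}

\subsection{Finding a rich family}

Put $\Delta=\eps n^\gamma/2$. Call an $n$-vertex $r$-graph \emph{clean} if it has at least $n\Delta$ edges, every vertex has degree $0$ or at least $\Delta$, and every pair of vertices lies in fewer than $k$ edges.

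A clean $r$-graph may be far from regular. We therefore weight copies of $T$ by the tree-indexed random walk, which is familiar from work on Sidorenko's conjecture. Asymptotic notation refers to $n\to\infty$ with $r,\alpha,\eps,k$ fixed.

\begin{lemma}\label{rich}
Let $K=\rho+\lceil(8L)^{1/a}(2/\eps)^{1/\gamma}\rceil$. If $G$ is clean and $n$ is large, then there are a set $S$ of $K$ vertices and a rich family of $S$-copies whose members use at least $k$ edges in total.
\end{lemma}

\begin{proof}
Write $d(v)$ for the degree of $v$ in $G$. For a tree $U$ and a homomorphism $\phi:U\to G$, define
\[w_U(\phi)=\frac{1}{r\,e(G)\,((r-1)!)^{e(U)}}\prod_{x\in V(U)}d(\phi(x))^{1-d_U(x)}.\]
If $U$ is a single vertex, this is the probability distribution $d(v)/(r\,e(G))$ on $V(G)$. Attaching an edge to $U$ at $x$ multiplies the weight by $1/((r-1)!\,d(\phi(x)))$, which is the reciprocal of the number of ways to extend $\phi$. Hence $w_U$ is a probability distribution. It can be sampled by building $U$ in any order and making a uniformly random choice at each step. It also follows that
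\begin{equation}\label{weights}
w_T(\phi)\le\Delta^{-b}\,w_{T_i}(\phi|_{T_i})
\qquad\text{and}\qquad
w_T(\phi)\le\frac{1}{e(G)\Delta^{m-1}}\le\frac{1}{n\Delta^{m}}.
\end{equation}
A uniformly random edge through a non-isolated vertex contains any other given vertex with probability at most $k/\Delta=o(1)$. So the injective homomorphisms of $T$ have total weight $1-o(1)$.

Let $S$ be a uniformly random set of $K$ vertices. Let $A$ be the total $w_T$-weight of the $S$-copies. Let $B$ be the sum of $w_{T_i}(\tau)$ over $i\in\{1,2\}$ and all injective homomorphisms $\tau:T_i\to G$ that map the roots in $T_i$ into $S$. Write $(K)_j=K(K-1)\cdots(K-j+1)$. A given injective homomorphism of $T$ is an $S$-copy with probability $(1+o(1))(K)_\rho n^{-\rho}$, and each $T_i$ has $\rho-a$ roots. Therefore
\[\mathbb{E}A=(1+o(1))(K)_\rho\,n^{-\rho},\qquad
\mathbb{E}B\le(2+o(1))(K)_{\rho-a}\,n^{a-\rho}.\]
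Put $\theta=L\Delta^{-b}=L(2/\eps)^bn^{-a}$. By the choice of $K$,
\[\frac{\theta\,\mathbb{E}B}{\mathbb{E}A}\le(2+o(1))\frac{L(2/\eps)^b}{(K-\rho)^a}\le\frac14+o(1).\]
We may therefore fix $S$ with $A-\theta B\ge n^{-\rho}/2$.

Start with the family of all $S$-copies. As long as some $(i,\tau)$ is an end of at least one but fewer than $L$ remaining copies, delete those copies. By~\eqref{weights}, such a step removes weight at most $\theta\,w_{T_i}(\tau)$. No end is used twice, so the total weight removed is at most $\theta B$. What remains is a rich family $\PP$ of weight at least $n^{-\rho}/2$.

By~\eqref{cost} and Lemma~\ref{tree}(ii) we have $1+\gamma m-\rho=1/b$. So~\eqref{weights} gives
\[|\PP|\ge\tfrac12\,n^{1-\rho}\Delta^m=\tfrac12(\eps/2)^m\,n^{1/b}.\]
A set of fewer than $k$ edges contains at most $(rk)^{|V(T)|}$ copies of $T$. Hence, for large $n$, the members of $\PP$ use at least $k$ edges.
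\end{proof}

\subsection{Completing the proof}

We begin with two reductions common to both theorems. Let $G$ be an $n$-vertex $r$-graph with at least $\eps n^\alpha$ edges, where now $1<\alpha<r$ is any rational, and let $t=\lceil\alpha\rceil$.

By averaging, some set $W$ of $t-2$ vertices lies in at least $\eps n^{\alpha-t+2}=\eps n^{1+\gamma}$ edges. Removing $W$ from these edges gives an $(r-t+2)$-graph. The quantity $\beta=r-\alpha$ is the same for the new parameters, and restoring $W$ adds only $t-2$ vertices to a configuration. So we may assume that $\alpha=1+\gamma\le2$.

If some pair of vertices lies in $k$ edges, then these edges span at most $(r-2)k+2\le\beta k+2$ vertices, and we are done. Otherwise, while some vertex has positive degree less than $\Delta$, delete the edges containing it. This removes at most $n\Delta$ of the at least $2n\Delta$ edges. So we may assume that $G$ is clean.

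\begin{proof}[Proof of Theorem~\ref{main}]
Take the set $S$ and the rich family given by Lemma~\ref{rich}. Lemma~\ref{grow} gives $k$ edges spanning at most $\beta k+C_0+K$ vertices, and $C_0+K=O_{r,\alpha}(\eps^{-1/\gamma})$.
\end{proof}

When $\gamma=1$ there is only one root, so $S$ need not be random. We can take it to be the vertex set of a configuration of small deficiency, supplied by the following result.

\begin{theorem}[Conlon, Gishboliner, Levanzov and Shapira~\cite{CGLS}]\label{cgls}
There is an absolute constant $C_1$ such that, for all $j\ge3$ and $\eta>0$, every sufficiently large $n$-vertex $3$-graph with at least $\eta n^2$ edges has a $(j+C_1\log j/\log\log j,\,j)$-configuration.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{integer}]
After the reductions we have $\alpha=2$, $r\ge3$, $\beta=r-2$ and $\Delta=\eps n/2$, and $T$ is a single edge. We may assume that $k\ge3$. Put $J=\lceil(16L/\eps)^r\rceil$, $j=\min(k,J)$ and $D_0=C_1\log j/\log\log j$. Since $3\le j\le J$, we have $D_0=O_r(\log(1/\eps)/\log\log(1/\eps))$.

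Choose a triple inside each edge of $G$. Each triple is chosen fewer than $k$ times, so we obtain at least $\eps n^2/(2k)$ distinct triples. By Theorem~\ref{cgls}, some $j$ of them span at most $j+D_0$ vertices. Taking one corresponding edge for each gives a set $F_0$ of $j$ edges of $G$ on at most $\beta j+D_0$ vertices. If $j=k$ we are done.

Otherwise $j=J$. Let $S=V(F_0)$, so that $|S|\ge J^{1/r}\ge16L/\eps$. For large $n$, the number of edges meeting $S$ in exactly one vertex is at least
\[|S|(\Delta-k|S|)\ge|S|\,\eps n/4\ge4Ln.\]
Choose one $S$-copy on each of these edges, and delete copies as in the proof of Lemma~\ref{rich}. There are at most $2n$ possible ends, so at most $2Ln$ copies are deleted. We are left with a rich family using at least $2Ln\ge k$ edges.

Lemma~\ref{grow} now gives $k-J$ edges spanning at most $\beta(k-J)+C_0$ vertices outside $S$. None of them is contained in $S$, so none belongs to $F_0$. Together with $F_0$ they form a $(\beta k+D_0+C_0,k)$-configuration.
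\end{proof}

\section{Concluding remarks}\label{sec:remarks}

When $S$ is a single edge, the conjectured deficiency can be reached exactly. Following~\cite{KL}, call an $r$-graph \emph{$t$-linear} if any two edges share fewer than $t$ vertices, and put $d_t(G)=e(G)\binom rt/\binom nt$. Keevash and Long treated $d_t(G)\ge\eps$ for $r\ge r_0(\eps,t)$. The argument of Gishboliner and Solymosi~\cite{GS} for $t=2$ extends directly and removes the dependence on $t$, since $\binom{r}{t-1}\ge r$.

\begin{theorem}
Let $r>t\ge2$, $k\ge3$ and $\eps>2/\binom r{t-1}$. If $n$ is large then every $t$-linear $r$-graph $G$ on $n$ vertices with $d_t(G)\ge\eps$ has an $((r-t)k+t+1,k)$-configuration.
\end{theorem}

\begin{proof}
The average degree of a $(t-1)$-set is at least $\bar d=\eps(n-t+1)/(r-t+1)$. By the Cauchy--Schwarz inequality, some edge $e_0$ shares exactly $t-1$ vertices with at least $\binom r{t-1}(\bar d-1)$ other edges. As $r-t+1\le2(r-t)$, this exceeds $n/(r-t)+k$ for large $n$.

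Removing the vertices of $e_0$ from these edges gives an $(r-t+1)$-uniform multi-hypergraph. A component with $j$ edges has at most $(r-t)j+1$ vertices. The components attaining this bound have at most $n/(r-t)$ edges in total, so the others have at least $k$. Select $k-1$ edges from the latter by taking whole components and then a connected part of one more. They span at most $(r-t)(k-1)+1$ vertices outside $e_0$, so adding $e_0$ gives the required configuration.
\end{proof}

The main question left open is whether $D$ in Theorem~\ref{main} can be made independent of $\eps$. Our argument isolates where the dependence enters. For $\alpha=2$, the proof of Theorem~\ref{integer} shows that a single configuration of bounded size with at least $16L/\eps$ vertices of large degree extends to every larger number of edges, and the deficiency increases by at most $C_0$. So at density $\eps$, all the difficulty lies in configurations of size polynomial in $1/\eps$.

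Finally, rationality was used to make the cost of an attachment exactly zero, and $C(r,\alpha)$ grows with the denominator of $\alpha$. We do not know whether the deficiency can be bounded independently of $k$ for any irrational exponent.

\end{document}
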